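# Rigid graphs of degree three that cannot be ordered: an optimal Gurevich–Shelah theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Shelah found a finitely axiomatizable class of finite rigid structures on which bounded-variable counting logic defines no linear order. We give an explicit first-order sentence whose finite models are rigid graphs of maximum degree three and require Ω(n) variables to order. Both parameters are optimal. The bound holds even with all linear-algebraic quantifiers of odd characteristic. We also determine exactly which characteristics are needed to order rigid structures with bounded colour classes.

## 1. Introduction

All structures are finite. A structure is *rigid* if it has no nontrivial automorphism. We write ℙ for the set of primes. For Q ⊆ ℙ, the logic LA^k(Q) is k-variable infinitary logic with counting and all linear-algebraic quantifiers of characteristics in Q (see §2). Put LA^ω(Q) = ⋃_k LA^k(Q). Thus LA^ω(∅) is the counting logic L^ω_{∞ω}(C).

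### Previous results

Dawar [D] conjectured that fixed-point logic defines a linear order on every finitely axiomatizable class of rigid structures. Gurevich and Shelah [GS] refuted this, even for L^ω_{∞ω}(C). Their construction is probabilistic and has unbounded degree. Its axioms certify rigidity by including a power set in the structure, so O(log n) variables suffice to order an n-element member.

Later work went in two separate directions.

* Neuen and Schweitzer [NS] and Dawar and Khan [DK] constructed more efficient rigid graphs. Those of [DK] need Ω(n) variables in counting logic. These graphs are random and come with no first-order axiomatization.
* Lower bounds for rank logic and linear-algebraic logic were proved in [GP, DGP] when a prime is omitted, and in [L, DGL] for all primes. These proofs use structures with large automorphism groups. So does the recent lower bound for choiceless polynomial time [O].

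### New results

**Theorem 1.** For every prime p there are ε > 0 and a first-order sentence Φ_p in the language of graphs with the following properties.

(a) Up to isomorphism, the finite models of Φ_p are exactly the members of an explicit sequence G_0, G_1, … of connected rigid graphs of maximum degree at most p+1. The graph G_h has Θ(p^{2h}) vertices.

(b) For every sufficiently large h, with n = |G_h|, no formula of LA^{⌊εn⌋}(ℙ∖{p}) defines a linear order on G_h, even with parameters.

(c) There is also a sentence Φ′_p whose finite models are rigid graphs of maximum degree at most p+1 and which, for infinitely many n, has at least 2^{εn} non-isomorphic n-vertex models that are all LA^{⌊εn⌋}(ℙ∖{p})-equivalent.

For p = 2 the degree and the order of growth in (b) are optimal. A rigid graph of maximum degree two has at most one vertex. Any rigid n-element structure is ordered by a first-order formula with n+2 variables that describes its diagram. Part (c) strengthens Theorem 4.2 of [GS].

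**Theorem 2.** There is a single finitely axiomatizable class of rigid structures on which no formula of LA^ω(Q), for any Q ≠ ℙ, defines a linear order.

Every formula of the original rank logic FPR of [DGHL] is invariant under LA^k(Q)-equivalence for some k and some finite Q [DH, DGP]. Hence Dawar's conjecture fails for FPR too.

Call a structure *b-bounded* if it carries a total preorder whose classes, the *colour classes*, have at most b elements.

**Theorem 3.** Let b ≥ 2 and Q ⊆ ℙ. The following are equivalent.

1. Q contains every prime ≤ b.
2. For each vocabulary of maximum arity r ≥ 2, one formula of LA^{b(2r+1)}(Q) defines a linear order on all rigid b-bounded structures.
3. On every finitely axiomatizable class of rigid b-bounded structures, some formula of LA^ω(Q) defines a linear order.

So omitting a prime is unavoidable in any construction with bounded colour classes. I do not settle whether LA^ω(ℙ) or choiceless polynomial time orders arbitrary rigid structures.

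To my knowledge all three theorems are new, and Theorem 1 is new already for counting logic.

### Method and credit

With dense auxiliary relations one can store a proof of rigidity inside the structure, as in §6. In bounded degree and linear size, rigidity must instead follow from local conditions. We obtain it from the fixed-point property of p-groups, applied to an expanding tower of covers.

The expanders are of Margulis type [M], with the finite-state description of affine maps from [BS]. Axiomatizing expanders as levels of a tree is an idea of Adler, Köhler and Peng [AKP]. The linear system is a Tanner code [T, SS], represented by gadgets in the style of [CFI]. The equivalence relation on characters in §4 adapts the sum-of-squares argument of Grigoriev and Schoenebeck [Gr, S].

## 2. The logics

Formulas of LA^k(Q) use at most k variables, including those that hold parameters. They are built from atomic formulas by negation, arbitrary conjunctions, counting quantifiers and the following quantifiers.

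A *linear-algebraic quantifier of characteristic ℓ ∈ Q* binds 2m distinct variables x̄, ȳ in finitely many formulas φ_j. In a structure A these formulas define 0/1 matrices indexed by A^m × A^m. The quantifier may test any property of this list of matrices that is invariant under simultaneous similarity over 𝔽_ℓ.

This is the logic of [DGP], up to two inessential differences.

* They allow finite extensions of 𝔽_ℓ. By the Noether–Deuring theorem, lists of matrices that are simultaneously similar over an extension field are so over the ground field.
* They allow a definable domain and a definable congruence. If E is the matrix of the congruence, extended by zero, then the quotient of a matrix M is the operator Ev ↦ Mv on the image of E. So this changes the number of variables by at most a constant factor.

## 3. An expanding linear system with only the zero solution

Fix a prime p. Constants may depend on p but not on h. Let X_h = (ℤ/p^h)² and N = p^{2h}. Consider the permutations

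τ₁(x) = x+(1,0), τ₂(x) = x+(0,1), σ₁(x) = (x₁+px₂, x₂), σ₂(x) = (x₁, x₂+px₁).

They generate a transitive group Γ. It is a p-group, because its members are affine maps whose linear parts are the identity modulo p.

**Lemma 4.** There are an integer d divisible by 4 and words w₁,…,w_d in these generators and their inverses such that, for every h, the operator f ↦ d⁻¹ Σ_i f∘w_i has ℓ²-norm at most 1/16 on the functions X_h → ℂ of mean zero.

*Proof.* We first find η > 0, independent of h, such that every unit vector f of mean zero has ‖f∘g − f‖ ≥ η for one of the four generators g.

Suppose not, and take a sequence of unit vectors f of mean zero along which all four norms tend to 0. Regard ν = |f̂|² as a probability measure on (ℝ/ℤ)². It has no mass at 0.

Almost invariance under τ₁ and τ₂ gives ν(B) → 1, where B = {ξ : |ξ₁|, |ξ₂| < 1/(10p)}. Put s(ξ) = (ξ₁, ξ₂+pξ₁). For every set Y,

|ν(sY) − ν(Y)| ≤ 2‖f∘σ₁ − f‖ → 0.

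Take Y = {ξ ∈ B∖{0} : |ξ₂| ≤ |ξ₁|}. The sets Y, s²Y and s⁴Y lie in (−½,½)². Their slopes ξ₂/ξ₁ lie within 1 of 0, 2p and 4p respectively, so they are disjoint. Thus ν(Y) ≤ 1/3 + o(1). Using σ₂, the same bound holds with the coordinates exchanged. Hence ν(B) ≤ 2/3 + o(1), a contradiction.

Now average over sixteen maps: the four generators, their inverses, and eight copies of the identity. The resulting operator A is positive semidefinite. For a unit vector f of mean zero,

⟨Af,f⟩ = 1 − (1/16) Σ_g ‖f∘g − f‖² ≤ 1 − η²/16.

A fixed power of A gives the required words. ∎

Define a bipartite multigraph with vertex set Λ = X_h × {0,1} and edge set E = X_h × {1,…,d}. We call its vertices *sites*. The edge (x,i) has *label* i and joins (x,0) to (w_i x,1). Every site meets exactly one edge of each label.

A site is *light* for R ⊆ E if it meets at least one but fewer than d/4 edges of R.

**Lemma 5.** If |R| ≤ dN/64 and R has L light sites, then |R| ≤ dL/2.

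*Proof.* On each side, at most u = 4|R|/d ≤ N/16 sites meet d/4 or more edges of R. Split the indicator functions of these two sets into constant and mean-zero parts. Lemma 4 shows that at most du(u/N + 1/16) ≤ |R|/2 edges join the two sets. All other edges of R have a light end, so |R|/2 ≤ dL/4. ∎

Fix a finite field F of characteristic p with distinct nonzero elements z₁,…,z_d. Let ρ be d/2 or d/4. Define subspaces of F^d by

C₀ = {(f(z_i))_i : f ∈ F[z], deg f < ρ},  C₁ = {(z_i^ρ f(z_i))_i : f ∈ F[z], deg f < ρ}.

Each has dimension ρ and projects onto any ρ coordinates. Also C₀ ∩ C₁ = 0, since a polynomial of degree less than 2ρ ≤ d with d roots is zero.

For a site v = (x,j) put C_v = C_j, and let V = ⊕_{v∈Λ} C_v. Define ∂ : V → F^E by

(∂γ)_{(x,i)} = γ_{(w_i x,1)}(i) − γ_{(x,0)}(i).

**Lemma 6.** The map ∂ is injective.

*Proof.* Let Z be the space of pairs of functions γ₀ : Γ → C₀ and γ₁ : Γ → C₁ such that

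γ₁(w_i g)(i) = γ₀(g)(i) for all g and i.

A nonzero element of ker ∂ pulls back along g ↦ g(0) to a nonzero element of Z. The group Γ acts on Z by right translation. A p-group acting linearly on a nonzero finite 𝔽_p-space fixes a nonzero vector. But a fixed vector is a pair of constants c₀ ∈ C₀, c₁ ∈ C₁ with c₀ = c₁, and so is zero. ∎

## 4. The lower bound

In this section all spaces and duals are over 𝔽_p. Put K = ⌊N/64⌋ and assume K ≥ 6.

### Local solutions

The *support* of a functional on V is the set of sites v such that it is nonzero on C_v. Similarly, y ∈ (F^E)* has a support R(y) ⊆ E. Write ∂\*y = y∘∂.

Since C_v projects onto any d/4 coordinates,

(1) every light site of R(y) lies in the support of ∂\*y.

Call y *short* if |R(y)| ≤ dK/2. As dK ≤ dN/64, Lemma 5 and (1) give two facts.

(2) If y and y′ are short and ∂\*(y+y′) is supported on at most K sites, then y+y′ is short.

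(3) If y is short and ∂\*y = 0, then y = 0.

For S ⊆ Λ with |S| ≤ K, let Y_S be the set of short y with ∂\*y supported in S. By (2) and (3), Y_S is a subspace on which ∂\* is injective.

Fix s ∈ F^E. Call γ ∈ V *S-admissible* if

y(∂γ) = y(s) for all y ∈ Y_S.

This depends only on γ restricted to S, and it implies admissibility for every subset of S. Every γ is ∅-admissible.

**Lemma 7.** Let |S| ≤ K.

(a) If γ is S-admissible, then (∂γ)_e = s_e for every edge e with both ends in S.

(b) If S ⊆ T and |T| ≤ K, then every S-admissible γ agrees on S with a T-admissible element.

(c) If 5|S|+1 ≤ K, then there are T ⊇ S with |T| ≤ K and a nonzero δ ∈ V supported in T∖S such that y(∂δ) = 0 for all y ∈ Y_T.

*Proof.* (a) Every y supported on e belongs to Y_S.

(b) Consider the linear map ∂\*y ↦ y(s) on ∂\*Y_T, and evaluation at γ on the functionals supported in S. Their domains intersect in ∂\*Y_S, where they agree. A common linear extension to V\* is the required element of V.

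(c) Let T = S ∪ U, where U is disjoint from S and |U| = 4|S|+1. Put R = ⋃_{y∈Y_T} R(y).

A site that is light for a union is light for one of its members. Add the sets R(y) one at a time and apply Lemma 5 after each step. This shows that |R| ≤ dK/2 and that all light sites of R lie in T.

Suppose that δ does not exist. Then each v ∈ U meets at least ρ ≥ d/4 edges of R. Otherwise a nonzero word of C_v vanishing on the labels of those edges would serve as δ. Hence all light sites lie in S, and |R| ≤ d|S|/2. But counting edges at U gives |R| ≥ d|U|/8 > d|S|/2, a contradiction. ∎

### Preservation of formulas

Let V act on a finite set Ω, written a ↦ a+γ. Suppose there is a V-invariant map loc : Ω → Λ such that a+γ depends only on a and γ_{loc(a)}. For a tuple ā, let loc(ā) be the set of sites of its entries.

Call two relational structures 𝔄 and 𝔅 on Ω *s-related* if the following holds:

> Whenever S ⊆ Λ and (∂γ)_e = s_e for all edges e with both ends in S, the map a ↦ a+γ on loc⁻¹(S) is a partial isomorphism from 𝔄 to 𝔅.

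**Proposition 8.** Let 𝔄 and 𝔅 be s-related and let φ ∈ LA^K(ℙ∖{p}). Let ā be an assignment to the free variables of φ, and let γ be loc(ā)-admissible. Then

𝔄 ⊨ φ(ā) if and only if 𝔅 ⊨ φ(ā+γ).

*Proof.* We use induction on φ. Put S = loc(ā). Atomic formulas are covered by Lemma 7(a), and the connectives are immediate.

For a counting quantifier we have |S| < K. For each site v, choose an (S∪{v})-admissible γ^v that agrees with γ on S. Then x ↦ x+γ^{loc(x)} is a permutation of Ω. By induction it matches the witnesses in 𝔄 with those in 𝔅.

Now consider a quantifier of characteristic ℓ ≠ p that binds 2m variables in formulas φ_j. Here |S|+2m ≤ K. Define 0/1 matrices

M_j(x̄,ȳ) = [𝔄 ⊨ φ_j(ā,x̄,ȳ)],  M′_j(x̄,ȳ) = [𝔅 ⊨ φ_j(ā+γ, x̄+γ, ȳ+γ)].

The M′_j are the matrices defined in 𝔅, conjugated by one permutation matrix. It suffices to show that the lists (M_j) and (M′_j) are simultaneously similar.

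*Step 1: forced functionals.* Let V′ = ⊕_{v∉S} C_v. Call ψ ∈ V′\* *forced* if it is supported on at most 2m sites and ψ = (∂\*y)|_{V′} for some short y. In that case put

θ(ψ) = y(s − ∂γ).

This is well defined: by (2), two choices of y differ by an element of Y_S, and γ is S-admissible. Again by (2), a sum of two forced functionals is forced whenever it is supported on at most 2m sites, and θ is then additive.

For functionals supported on at most m sites, write ψ ≈ ψ′ if ψ′−ψ is forced. By the preceding paragraph this is an equivalence relation. Choose a representative ψ₀ in each class and put u(ψ) = θ(ψ−ψ₀). Then

(4) θ(ψ′−ψ) = u(ψ′) − u(ψ) whenever ψ ≈ ψ′.

*Step 2: a Fourier basis.* Adjoin a primitive p-th root of unity ω to 𝔽_ℓ. In each V′-orbit O ⊆ Ω^m, fix a point o. For each ψ ∈ V′\* that vanishes on the stabilizer of o, define

e_{O,ψ}(o+δ) = ω^{ψ(δ)},

and extend by zero outside O. Such a ψ is supported in loc(o), and so on at most m sites. Since ℓ ≠ p, these functions form a basis. In this basis a matrix M has entries

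M̂(O,ψ; O′,ψ′) = |O|⁻¹ Σ_{x̄∈O, ȳ∈O′} e_{O,ψ}(x̄)⁻¹ M(x̄,ȳ) e_{O′,ψ′}(ȳ).

*Step 3: comparing entries.* Fix orbits O, O′ with base points o, o′. Put T = S ∪ loc(o) ∪ loc(o′) and

Δ = {δ ∈ V′ : γ+δ is T-admissible}.

By Lemma 7(b), Δ is nonempty. It is the affine space defined by the equations (∂\*y)(δ) = y(s−∂γ) for y ∈ Y_T.

By induction, M′_j(x̄+δ, ȳ+δ) = M_j(x̄,ȳ) for all δ ∈ Δ, x̄ ∈ O and ȳ ∈ O′. Therefore

M̂′_j(O,ψ; O′,ψ′) = ω^{(ψ′−ψ)(δ)} M̂_j(O,ψ; O′,ψ′) for all δ ∈ Δ.

If ψ ≉ ψ′, then ψ′−ψ is not a linear combination of the functionals defining Δ. It is therefore nonconstant on Δ, and both entries vanish. If ψ ≈ ψ′, the exponent equals u(ψ′)−u(ψ) by (4).

So M̂′_j = D⁻¹M̂_jD for all j, where D is diagonal with entries ω^{u(ψ)}. The Noether–Deuring theorem gives simultaneous similarity over 𝔽_ℓ. ∎

**Corollary 9.** Suppose that 𝔄 is 0-related to itself and that each C_v acts faithfully on loc⁻¹(v). Then no formula of LA^{⌊K/6⌋}(ℙ∖{p}) defines a linear order on 𝔄, even with parameters.

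*Proof.* Let S be the set of sites of the parameters, so 5|S|+1 ≤ K. Take T and δ from Lemma 7(c), and a site v ∈ T with δ_v ≠ 0. Then δ is T-admissible for s = 0 and fixes the parameters.

By Proposition 8, the defined relation on loc⁻¹(v) is preserved by the nontrivial permutation a ↦ a+δ. A finite linear order admits no such permutation. ∎

## 5. The axioms: proof of Theorem 1

We first use structures whose relations are graphs of unary partial functions, and then encode them as graphs.

### The tower

Let D = {0,…,p−1}². Let Σ be the finite set of maps x ↦ Ax+β on ℤ², where A ∈ {id, σ₁, σ₂} and β ∈ {0,…,p}².

The *tower* B_h has universe X₀ ⊔ … ⊔ X_h. Each g ∈ Σ acts on every level. For u ∈ D there is also a *child function* c_u, which maps x ∈ X_j to u+px ∈ X_{j+1} when j < h.

Given g(x) = Ax+β in Σ and u ∈ D, write Au+β = u′+pβ′ with u′ ∈ D. The entries of Au+β lie between 0 and p²+p−1. Hence g_u(x) = Ax+β′ again belongs to Σ.

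The tower satisfies the following first-order axioms.

* **(T1)** The c_u are injective and have a common domain. Their ranges are disjoint and cover all but one element, the *root*. Elements outside the common domain are called *leaves*.
* **(T2)** Every g ∈ Σ is a permutation that fixes the root and maps leaves to leaves. The identity of Σ acts as the identity.
* **(T3)** g(c_u x) = c_{u′}(g_u x) for all g, u and all non-leaves x.

**Lemma 10.** Every finite model of (T1)–(T3) is isomorphic to some B_h.

*Proof.* Axiom (T3) gives

τ₁(c_u x) = c_{u+(1,0)}(x) if u₁ < p−1,  τ₁(c_u x) = c_{(0,u₂)}(τ₁x) if u₁ = p−1,

and similarly for τ₂.

Let L₀ be the set of leaves, and let L_{j+1} be the set of elements with a child in L_j. Suppose that L_j is invariant under τ₁ and τ₂, and hence under their inverses. The first identity shows that all children of an element of L_{j+1} lie in L_j. The second then shows that L_{j+1} is invariant. By induction, every maximal descending path from an element of L_j has length exactly j.

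Every element lies in some L_j. Otherwise its descendants would form a nonempty finite set closed under p² injections with disjoint ranges.

So there are no cycles, and taking parents repeatedly leads to the root. The model is therefore a complete p²-ary tree, which the child functions identify with the universe of some B_h. Axioms (T2) and (T3) determine every g, level by level. ∎

### The gadgets

For C ∈ {C₀, C₁}, the *C-gadget* has one sort C/U for each 𝔽_p-subspace U ≤ C. It has a separate function symbol for each of the following maps:

* every translation of every sort;
* every quotient map C/U → C/U′, where U has index p in U′.

The single element of C/C is the *anchor*. For U = {c : c(i) = 0}, the sort C/U is the *i-th port*. We identify it with F by c ↦ c(i).

The automorphisms of the gadget are exactly the translations by elements of C. Indeed, an automorphism commutes with translations, so it is a translation on C/0, and the quotient maps determine it on all other sorts.

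For t ∈ F^E, build M(h,t) from B_h as follows. For every site (x,j), attach a copy of the C_j-gadget by identifying its anchor with the leaf x. For each label i, add a *link function*. It maps the i-th port at (x,0) to the i-th port at (w_i x,1) by

α ↦ α + t_{(x,i)}.

These structures are connected and have Θ(N) elements. Their vocabulary is fixed, and all their functions are at most p-to-one.

They are axiomatized by the following statements.

1. The tower part satisfies (T1)–(T3).
2. Apart from the links, the structure consists of the tower with one copy of each gadget attached at each leaf. The copies are otherwise disjoint.
3. The i-th link is defined exactly on the i-th ports of side 0. It maps the port at (x,0) into the i-th port at (w_i x,1) and commutes with addition of each constant of F.

These statements are first-order. The gadgets and the words w_i are fixed, and a fixed composite of quotient maps takes each sort to its anchor. A map F → F that commutes with all translations is a translation. By Lemma 10, the finite models are therefore exactly the structures M(h,t).

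An isomorphism M(h,t) → M(h,t′) fixes the tower pointwise and translates the gadget at each site v by some γ_v ∈ C_v. Such a map respects the link on an edge e exactly when (∂γ)_e = t′_e − t_e. Thus

(5) the isomorphisms M(h,t) → M(h,t′) correspond to the solutions of ∂γ = t′−t.

By Lemma 6, every M(h,t) is rigid.

Let V act by these translations. Assign each non-anchor gadget element to its site, and assign all tower elements to one arbitrary site. The same calculation shows that M(h,t) and M(h,t′) are (t′−t)-related. Each C_v acts faithfully on the sort C_v/0.

### Encoding as graphs

List the functions as f₁,…,f_r, after adding the total identity as f₁ and the empty function as f_r.

Replace each element a by a chain of triangles P_jQ_jR_j, for 1 ≤ j ≤ 2r, joined by the edges Q_jP_{j+1}. Attach a new vertex O_j to each R_j. Whenever f_i(a) is defined, join the vertex O_{2i−1} of a to the vertex O_{2i} of f_i(a). Call the resulting graph G(h,t). It is connected, has Θ(N) vertices, and has maximum degree at most p+1.

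No vertex O_j lies on a triangle. So the chains are the components of the subgraph induced by the vertices on triangles. Each chain is oriented by the fact that O₁ has degree two and O_{2r} has degree one.

The chains have fixed size, so the role of every vertex is first-order definable, and so is the class of all such encodings. The original structure is first-order interpretable in its encoding. Isomorphisms of encodings correspond bijectively to isomorphisms of structures. Hence one first-order sentence has exactly the graphs G(h,t) as its finite models, and all of them are rigid.

Each vertex is a pair consisting of an element and a role. Let the action of V and the map loc operate through the element. Then G(h,t) and G(h,t′) are (t′−t)-related, and the action of each C_v remains faithful.

### Conclusion

For Φ_p take ρ = d/2. Then dim_F V = Nd = |E|, so ∂ is bijective. By (5), all G(h,t) are isomorphic to G_h := G(h,0). This proves (a). Since K = Θ(|G_h|), Corollary 9 proves (b).

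For Φ′_p take ρ = d/4. By (5), the graphs G(h,t) fall into |coker ∂| = |F|^{Nd/2} isomorphism classes. By Proposition 8 with the empty tuple, they all satisfy the same sentences of LA^K(ℙ∖{p}). This proves (c). ∎

## 6. Proof of Theorem 2

A member of the class consists of the following data.

* A linearly ordered set I of *indices*, viewed as an initial segment of ℕ with its addition relation, and a distinguished index m ≥ 2.
* A set of *feet*, partitioned into nonempty fibres indexed by a subset J ⊆ I.
* A ternary relation "a′ = a+j", giving a free and transitive action of ℤ/m on each fibre.
* A ternary relation R on feet. On each product of three fibres, R is either empty or of the form {(a+j, a′+j′, a″+j″) : j+j′ ≡ j″ mod m}.
* A total preorder whose classes are the singletons of I and the fibres.

These conditions are first-order. Let R̄ ⊆ J³ be the image of R. We also require:

(∗) m is prime, and the equations x_i + x_{i′} = x_{i″} for (i,i′,i″) ∈ R̄ have only the zero solution in 𝔽_m^J.

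This is a polynomial-time property of (I, <, m, J, R̄). By Fagin's theorem [F], it is equivalent to the existence of finitely many relations on I satisfying a fixed first-order sentence. Add these relations to the vocabulary and that sentence to the axioms.

An automorphism fixes I and shifts each fibre. The shifts solve the system in (∗). So every member of the class is rigid.

Given Q ≠ ℙ, choose p ∉ Q and use the system of §3. Put m = p and

I = J = {(v,φ) : v ∈ Λ, φ ∈ C_v\*},

ordered arbitrarily. The feet are the triples (v,φ,α) with α ∈ 𝔽_p. Let R be the relation α+α′ = α″ over the following triples of indices:

1. ((v,φ), (v,φ′), (v,φ+φ′)), for all v, φ and φ′;
2. ((v₀,χ_i), (v₀,0), (v₁,χ_i)), for each edge v₀v₁ of label i and each 𝔽_p-linear χ : F → 𝔽_p, where χ_i(c) = χ(c(i)).

Equations of the first kind say that x_{(v,φ)} = φ(γ_v) for some γ ∈ V. Those of the second kind then say that ∂γ = 0. By Lemma 6, (∗) holds, so the structure expands to a member of the class.

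Let γ ∈ V fix I and send (v,φ,α) to (v,φ,α+φ(γ_v)). Assign this foot to the site v, and assign the indices to an arbitrary site. The structure is 0-related to itself, and each C_v acts faithfully. Since K → ∞ as h → ∞, Corollary 9 shows that no formula of LA^ω(Q) orders all these structures. ∎

## 7. Proof of Theorem 3

Clearly 2 implies 3. For a prime p ≤ b, the subclass with m = p in §6 is finitely axiomatizable and b-bounded. So 3 implies 1. It remains to show that 1 implies 2.

For a set W of group words, the *verbal subgroup* W(G) is generated by their values in G. Surjective homomorphisms map W(G) onto the corresponding verbal subgroup. A verbal subgroup of a verbal subgroup is verbal. We need a standard fact.

**Lemma 11.** A nontrivial finite group H with no proper nontrivial verbal subgroup is a direct power of a simple group.

*Proof.* Let T be a simple quotient of H of least order. The laws of T define a proper verbal subgroup of H, so H satisfies all of them. If T is abelian, then H is elementary abelian.

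Otherwise, by Birkhoff's theorem, H is a quotient of a subgroup L of a finite power of T. Separate the coordinates on which L projects onto T from the rest. This presents L as a subdirect product of some T^j and a group L′ all of whose composition factors are smaller than T. By Goursat's lemma, L = T^j × L′.

Hence H ≅ T^{j′} × H′ for a quotient H′ of L′. The choice of T forces H′ = 1. ∎

Assume condition 1. Let A be a b-bounded structure of arity at most r, with colour classes A₁, A₂, …. Put k = b(2r+1), and write ≡ for LA^k(Q)-equivalence of tuples in A. Every ≡-class is definable in A. So is every colour class, by counting predecessors.

### Local groups

Fix an enumeration of each colour class. For a nonempty set S of at most r+1 indices, let ā_S be the concatenation of the enumerations of the A_i with i ∈ S. Define

G_S = {g ∈ ∏_{i∈S} Sym(A_i) : gā_S ≡ ā_S}.

This is a group, because ≡ is preserved by permuting coordinates. The ≡-class of ā_S is Ω_S = G_S ā_S, which we identify with G_S. For S ⊆ S′, the restriction map G_{S′} → G_S is onto, by existential quantification.

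Any family of elements g_S ∈ G_S, for |S| ≤ r, that is compatible with restriction defines an automorphism of A. We will construct a nontrivial such family whenever some G_i is nontrivial.

### Compatible weights

**Lemma 12.** Let ℓ ∈ Q and g ∈ G_i. There are functions μ_S : G_S → 𝔽_ℓ, for |S| ≤ r, such that μ_{\{i\}} is the indicator function of g and, for S ⊆ S′, μ_S is the push-forward of μ_{S′} under restriction.

*Proof.* Regard each Ω_S as a subset of A^{br} by repeating the last entry of each tuple. For S ⊆ S′, let P_{S′S} be the matrix that sends the basis vector of a tuple in Ω_{S′} to that of its restriction in Ω_S, and kills all other basis vectors. In particular, P_{SS} is the coordinate projection onto Ω_S. These matrices are definable without parameters.

For a parameter tuple c̄ of length |A_i|, let E_c̄ be the diagonal matrix whose only 1 is at the padded tuple c̄. All these matrices can be tested by one quantifier within 2br+b = k variables.

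Since ā_i ≡ gā_i, the two resulting lists are simultaneously similar over 𝔽_ℓ. So there is an invertible Z that commutes with every P_{S′S} and satisfies

Z E_{ā_i} = E_{gā_i} Z.

Let μ_S be the image under Z of the basis vector of ā_S. The commutation relations show that μ_S is supported on Ω_S and that the μ_S are compatible. The displayed identity shows that μ_{\{i\}} is a nonzero multiple of the indicator of g. Rescale Z to make this multiple 1. ∎

### Constructing an automorphism

Suppose that Π = ∏_i G_i is nontrivial. Choose a minimal nontrivial verbal subgroup W(Π). By Lemma 11, it is a direct power of a simple group T.

Put H_S = W(G_S). The restriction maps between these groups are onto, and W(Π) = ∏_i H_i. Each H_S is a subdirect product of the H_i with i ∈ S, and so is itself a direct power of T. Fix i with H_i ≠ 1.

*Case 1: T has prime order ℓ.* Since H_i ≤ Sym(A_i), we have ℓ ≤ b, so ℓ ∈ Q. Choose w ∈ W and g₁,…,g_t ∈ G_i with w(g₁,…,g_t) ≠ 1. Let μ¹,…,μ^t be the families that Lemma 12 gives for g₁,…,g_t. Writing the 𝔽_ℓ-space H_S additively, put

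h_S = Σ_{x₁,…,x_t ∈ G_S} μ¹_S(x₁) ⋯ μ^t_S(x_t) · w(x₁,…,x_t).

Restriction commutes with w and is linear on H_S. Hence the h_S are compatible. Moreover h_{\{i\}} = w(g₁,…,g_t) is nontrivial.

*Case 2: T is nonabelian.* Choose a simple direct factor T₀ of H_i and an element 1 ≠ τ ∈ T₀. A surjection between direct powers of T kills some factors and maps the others isomorphically onto distinct factors. So for i ∈ S and |S| ≤ r+1, exactly one factor of H_S maps onto T₀. Let h_S be the element of that factor above τ.

These elements are compatible, by uniqueness. Restricting h_{S∪{i}} to S gives a nontrivial compatible family for all |S| ≤ r.

In both cases A has a nontrivial automorphism.

### Defining the order

If A is rigid, every G_i is therefore trivial. By existential quantification, any equivalence a ≡ a′ extends to an element of some G_i that maps a to a′. So distinct elements of A have distinct LA^k(Q)-types.

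There are only countably many isomorphism types of finite pointed structures in the given vocabulary. Enumerate the LA^k(Q)-types that they realize. The j-th type is defined by a countable conjunction χ_j(x) of formulas separating it from the others. Then

⋁_{j<j′} (χ_j(x) ∧ χ_{j′}(y))

defines a linear order on every rigid b-bounded structure. ∎

## References

* [AKP] I. Adler, N. Köhler, P. Peng. On testability of first-order properties in bounded-degree graphs. SODA 2021.
* [BS] A. M. Brunner, S. Sidki. The generation of GL(n,ℤ) by finite state automata. Internat. J. Algebra Comput. 8 (1998).
* [CFI] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. Combinatorica 12 (1992).
* [D] A. Dawar. Feasible Computation through Model Theory. PhD thesis, University of Pennsylvania, 1993.
* [DGHL] A. Dawar, M. Grohe, B. Holm, B. Laubner. Logics with rank operators. LICS 2009.
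* [DGL] A. Dawar, E. Grädel, M. Lichter. Limitations of the invertible-map equivalences. arXiv:2109.07218.
* [DGP] A. Dawar, E. Grädel, W. Pakusa. Approximations of isomorphism and logics with linear-algebraic operators. arXiv:1902.06648.
* [DH] A. Dawar, B. Holm. Pebble games with algebraic rules. arXiv:1205.0913.
* [DK] A. Dawar, K. Khan. Constructing hard examples for graph isomorphism. arXiv:1809.08154.
* [F] R. Fagin. Generalized first-order spectra and polynomial-time recognizable sets. In Complexity of Computation, 1974.
* [GP] E. Grädel, W. Pakusa. Rank logic is dead, long live rank logic! arXiv:1503.05423.
* [Gr] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. Theoret. Comput. Sci. 259 (2001).
* [GS] Y. Gurevich, S. Shelah. On finite rigid structures. J. Symbolic Logic 61 (1996), 549–562; arXiv:math/9411236.
* [L] M. Lichter. Separating rank logic from polynomial time. arXiv:2104.12999.
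* [M] G. A. Margulis. Explicit constructions of concentrators. Problemy Peredachi Informatsii 9 (1973).
* [NS] D. Neuen, P. Schweitzer. An exponential lower bound for individualization-refinement algorithms for graph isomorphism. arXiv:1705.03283.
* [O] OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, September 2026, github.com/openai/math.
* [S] G. Schoenebeck. Linear level Lasserre lower bounds for certain k-CSPs. FOCS 2008.
* [SS] M. Sipser, D. Spielman. Expander codes. IEEE Trans. Inform. Theory 42 (1996).
* [T] R. M. Tanner. A recursive approach to low complexity codes. IEEE Trans. Inform. Theory 27 (1981).
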